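\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Approximation Schemes for Sorting Permutations\\ by Weighted Adjacent Transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the cheapest way to sort a permutation by adjacent transpositions whose
costs depend on their positions. Farnoud and Milenkovic approximated this cost within
a factor of two. We replace two by $1+\eps$, in polynomial time, whenever each element
has to pass only a bounded number of local maxima of the cost function. This covers
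every permutation if the cost function has a bounded number of local maxima. For
arbitrary costs, we give a polynomial-time algorithm whose additive error is $\eps$
times the diameter of the metric, and which is a $(1+\eps)$-approximation for almost
all permutations. For arbitrary costs and arbitrary permutations, we reach the factor
$1+\eps$ in time $2^{O_\eps(n^{6/7}\log n)}$. The algorithms combine a dynamic program
on color counts with a separation of the problem into scales.
\end{abstract}

\section{Introduction}

Permutations describe rankings, gene orders, and the charge levels of memory cells.
In each of these settings, two permutations are compared by counting the elementary
operations that turn one into the other. For swaps of adjacent elements, this count is
the Kendall distance. Often, however, a swap matters more in some positions than in
others. Changes at the ends of a ranking are more significant than changes in the
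middle \cite{FMT}, and realistic models of flash memories give adjacent swaps unequal
costs \cite{FM}.

Farnoud and Milenkovic \cite{FM} studied the minimum cost of a transposition
decomposition under non-uniform costs. Their main theorem gives a $4$-approximation for
arbitrary costs and an exact algorithm for metric-path costs. It also gives a
$2$-approximation for \emph{extended-metric-path} costs, which allow only the edges of
a weighted path. The last case is the subject of this paper. It is the weighted Kendall
distance of Farnoud, Milenkovic and Touri \cite{FMT}, who compute it exactly in special
cases, including monotone weights, and within a factor of two in general. We know of no
better published guarantee, even for unimodal weights.

Related work has treated other cost structures. Metric costs on trees with one
branching vertex are studied in \cite{FSPM}. Unit costs on the edges of a general graph
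give the token swapping problem, which has a $4$-approximation \cite{Miltzow} and is
NP-hard to approximate within a factor below $14/13$ \cite{HW}. Weights attached to the
elements, rather than to the positions, are considered in \cite{WZ}.

Very simple weights on a path already lead to difficult combinatorics. Suppose that the
$k$th adjacent transposition is free and that all others cost one. Sorting the reverse
permutation then amounts to maximizing the multiplicity of one generator in a reduced
word, which is the pseudoline version of the $k$-set problem \cite{Gaetz}. These weights
have at most two local maxima, or \emph{peaks}.

Our main result, Theorem~\ref{thm:main}, has three parts. For every $\eps>0$, it gives:
\begin{enumerate}
\item the factor $1+\eps$ in time $n^{O_\eps(p^6)}$, if no element has to pass more
than $p$ peaks;
\item an additive error of $\eps$ times the diameter in polynomial time, for all
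weights and permutations;
\item the factor $1+\eps$ in time $2^{O_\eps(n^{6/7}\log n)}$, for all weights and
permutations.
\end{enumerate}
The strongest statement of this kind would be a polynomial-time $(1+\eps)$-approximation
with no hypothesis at all. We do not prove it. When both the weights and the permutation
are unrestricted, we do not improve the worst-case factor of two in polynomial time.

Several of our tools have well-known sources. Recursive dissection with interfaces of
$O(\log n)$ bits is the idea of Arora's scheme for the Euclidean traveling salesman
problem \cite{Arora}. Choosing cheap places to cut by averaging is the shifting
technique of \cite{HM,Baker}. Describing a sorting by the contents of its prefixes is
the viewpoint of rhombic tilings \cite{Elnitsky}.

Section II contains notation and basic lemmas. Section III gives an algorithm with an
additive error, and Section IV adapts this error to the local scale of the permutation.
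Section V proves the main theorem, and Section VI concludes the paper.

\section{Notation and Definitions}

The vertices $1,\dots,n$ of the defining path are called \emph{positions}. \emph{Gap}
$k$ lies between positions $k$ and $k+1$. A \emph{swap} at gap $k$ exchanges the
contents of these positions and costs $w_k\ge0$. We write $W=\sum_k w_k$ and
$w(Z)=\sum_{k\in Z}w_k$. The dummy gaps $0$ and $n$ have weight zero and are never used.
A \emph{peak} is the first gap of a maximal run of equal weights whose neighboring
weights, where they exist, are smaller.

We view a permutation $\pi$ as an arrangement of \emph{tokens}, in which the token at
position $i$ has \emph{destination} $\pi(i)$. A \emph{sorting} $s$ is a sequence of
swaps that brings every token to its destination. It is \emph{reduced} if no two tokens
are swapped with each other twice. Let $N_k(s)$ be the number of its swaps at gap $k$,
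and let
\[
\cost_w(s)=\sum_k w_kN_k(s),\qquad M_w(\pi)=\min_s\cost_w(s).
\]
Thus $M_w(\pi)$ is the cost of a minimum cost decomposition in the sense of \cite{FM}.
If swaps of total cost $X$ turn $\pi$ into $\pi'$, then $|M_w(\pi)-M_w(\pi')|\le X$.

The \emph{flux} of $\pi$ at gap $k$ is
\[
c_k(\pi)=|\{i\le k:\pi(i)>k\}|,
\]
and we put $F_w(\pi)=\sum_k w_kc_k(\pi)$. The flux also equals the number of tokens that
must cross gap $k$ leftwards. It satisfies $|c_k-c_{k+1}|\le1$. Rearranging the tokens
by a permutation $\rho$ changes $c_k$ by at most $c_k(\rho)$.

Throughout, $0<\eps\le1$ and $\mu=10^{\lceil 9/\eps\rceil}$. The constants in $O(\cdot)$
are absolute, and those in $O_\eps(\cdot)$ depend only on $\eps$. Weights are rational,
and running times omit a polynomial factor in their bit length.

The first two parts of the next lemma are essentially in \cite{FM}. The third is
standard.

\begin{lem}\label{lem:basic}
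The following claims hold.
\begin{enumerate}
\item Two tokens can be exchanged, with all others left in place, using one swap at a
prescribed gap between them and two swaps at every other gap between them.
\item Every sorting has $N_k\ge c_k(\pi)$, and a sorting with $N_k\le2c_k(\pi)$ for all
$k$ can be found in polynomial time. Hence $F_w(\pi)\le M_w(\pi)\le2F_w(\pi)$.
\item Any sorting can be made reduced by deleting swaps. A reduced sorting swaps exactly
the inverted pairs. It never has more than $c_k(\pi)$ tokens to the left of gap $k$
with destinations to the right of it, and it uses no gap of flux zero.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
1) Move both tokens to the prescribed gap, swap them, and undo the preparatory swaps.

2) The lower bound is clear. Suppose that a token that must move right lies to the left
of a token that must move left; this happens whenever $\pi$ is not the identity. Then
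between them, inclusively, there is such a pair, at positions $i<j$, that is separated
only by tokens already at their destinations. Thus $\pi(i)\ge j$ and $\pi(j)\le i$.
Exchanging this pair lowers $c_k$ by one for $i\le k<j$, changes no other flux, and
moves no token past its destination. We call this a \emph{direct exchange}. Repeating
direct exchanges proves the claim.

3) If two tokens are swapped twice, delete both swaps. The tokens merely trade roles in
between. In a reduced sorting, every swap moves the token with the larger destination to
the right, which gives the remaining claims.
\end{IEEEproof}

A \emph{word} $x$ assigns a color to each position. Let $H_x(k)$ be the vector of color
counts in positions $1,\dots,k$, and let $|v|=\frac12\|v\|_1$. If $x$ and $y$ have the
same color counts, the \emph{stable permutation} from $x$ to $y$ sends the $i$th
occurrence of each color in $x$ to its $i$th occurrence in $y$. Its flux at gap $k$ is
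$|H_x(k)-H_y(k)|$. Any sequence of swaps that turns $x$ into $y$ becomes a sorting of the
stable permutation once the swaps of equal colors are deleted.

A set $S$ of gaps cuts the positions into \emph{blocks}. The \emph{class} of a token is
the block containing its destination, and classes are ordered from left to right. The
\emph{block sort} of $\pi$ along $S$ is the stable permutation that brings every token
into its block, with the classes as colors.

\begin{lem}\label{lem:block}
Let $\rho$ be the block sort of $\pi$ along $S$. Then $M_w(\rho)\le M_w(\pi)$, and
$c_k(\rho)=0$ whenever $c_k(\pi)=0$. If $c_k(\pi)\le C$ for all $k\in S$, then
$c_k(\rho)\le C$ for all $k$.
\end{lem}
\begin{IEEEproof}
The first claim follows by deleting the swaps within a class. A token that $\rho$ sends
rightwards over gap $k$ has a larger class than any token sent leftwards over it. No
such pair exists if $c_k(\pi)=0$.

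For $k\in S$ we have $c_k(\rho)=c_k(\pi)$. Otherwise, let $k$ lie inside a block $Q$
bounded by gaps $a$ and $b$. Either all tokens sent rightwards over $k$ have class
larger than $Q$, or all tokens sent leftwards have class smaller than $Q$. Hence
$c_k(\rho)\le\max\{c_a(\pi),c_b(\pi)\}$.
\end{IEEEproof}

An optimal sorting may use a cheap gap far more often than its flux requires. This can
be prevented at a small loss.

\begin{lem}\label{lem:trunc}
Suppose that $c_k(\pi)\le C$ for all $k$, where $C\ge1$. From any sorting $s$, one can
compute in polynomial time a reduced sorting with $N_k\le\mu C$ for all $k$ and with
cost at most $(1+\eps)\cost_w(s)$.
\end{lem}
\begin{IEEEproof}
Let $T=10^jC$, where $0\le j<\lceil9/\eps\rceil$. Call gap $k$ \emph{busy} if
$N_k(s)>T$, and cut the positions into blocks at the other gaps. Replay the swaps of $s$
at the non-busy gaps, with the same pairs of tokens. Before each of them, bring each of
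its two tokens to the proper end of its block by one exchange. Every token then stays in
the same block as under $s$.

At most $2T$ exchanges are made in each block. So a busy gap is used at most $4T$ times,
and its flux at the end is at most $C+2T\le3T$. All other gaps end with flux zero.
Finish by Lemma~\ref{lem:basic}.2. In total, a busy gap is used at most $10T\le\mu C$
times.

The cost increases only at gaps with $T<N_k(s)\le10T$, and there by at most
$9w_kN_k(s)$. These sets of gaps are disjoint for different $j$, so for some $j$ the
increase is at most $\eps\cost_w(s)$. Finally, make the sorting reduced.
\end{IEEEproof}

\begin{example}
Let $\pi$ exchange positions $i$ and $m+h-1+i$ for $1\le i\le m$, where $n=2m+h-1$. Let
$w_k=1$ for $m\le k<m+h$, and $w_k=0$ otherwise. There is one peak. The
$2$-approximation of \cite{FM} treats the $m$ cycles separately and pays $m(2h-1)$.
Instead, we may move the $h-1$ fixed tokens to the left end, exchange the two groups of
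$m$ tokens, and move the fixed tokens back. This costs at most $mh+2h^2$. For
$m\gg h\gg1$, the factor of two is therefore really lost.
\end{example}

Our approach has three stages.
\begin{enumerate}
\item We approximate $M_w(\pi)$ with an error that is a small multiple of $nW$.
\item We replace $n$ in this error by a local bound on the flux, provided that the
weights at each scale of the flux lie in a few short intervals.
\item We show that weights with few peaks have this form, apart from a component on
which the sortings under consideration have almost equal cost.
\end{enumerate}

\section{Optimizing at a Single Scale}

Fix an integer $r\ge2$. We aim for an additive error of $O(nW/r)$. If $n<r^3$, a
shortest path computation on all $n!$ arrangements finds an optimum in time
$n^{O(r^3)}$. So let $n\ge r^3$ and $W>0$. Adding $W/n^2$ to every weight at most
doubles $W$ and raises the optimum by at most $W/2$. We may thus assume that
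$w_k\ge W/(2n^2)$ for $1\le k<n$.

\subsection{Making every color locally available}

Cut the positions into $r$ blocks, each of size at most $\lceil n/r\rceil$. Let
$\pi^\circ$ be the corresponding block sort of $\pi$. Number the tokens of each class
$1,2,\dots$ from left to right. A token whose number is congruent modulo $r^2$ to some
$i\in\{1,\dots,r\}$ is \emph{special} and receives color $i$. Every other token receives
the index of its class as its color. There are at most $n/r+r^2\le2n/r$ special tokens.
Let $x$ and $y$ be the words of colors before and after $\pi^\circ$ is applied.

\begin{lem}\label{lem:rich}
There is a sequence $s^\circ$ of swaps from $x$ to $y$, with $N_k(s^\circ)\le\mu n$ and
$\cost_w(s^\circ)\le(1+\eps)M_w(\pi)$, during which any $b$ consecutive positions always
hold at least $b/r^2-r$ tokens of every color.

Conversely, any sequence of swaps from $x$ to $y$ extends to a sorting of $\pi$ at an
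additional cost of $O(nW/r)$.
\end{lem}
\begin{IEEEproof}
Obtain $s^\circ$ by applying Lemma~\ref{lem:trunc} to an optimal sorting of
$\pi^\circ$. Its cost is bounded by Lemma~\ref{lem:block}. Since $s^\circ$ is reduced,
the tokens of each class keep their order. If $b$ consecutive positions hold $b_j$
tokens of class $j$, these tokens have consecutive numbers. So at least $b_j/r^2-1$ of
them have any given color. Summing over $j$ proves the first claim.

Once the word $y$ is reached, a token can be outside its block only if it is special, or
if $\pi^\circ$ puts a special token at its position. Hence every flux is at most
$4n/r+\lceil n/r\rceil$, and Lemma~\ref{lem:basic}.2 applies.
\end{IEEEproof}

\subsection{Cuts and states}

Let $K=\lceil\mu r^5\log_2n\rceil$. We build a binary tree of intervals $I=[a,b]$ of
gaps. Each has a \emph{core} $[a',b']\subseteq I$ of length $\ell_I=b'-a'$. The root is
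$[0,n]$ and is its own core. If $\ell_I<K$, then $I$ is a leaf. Otherwise, put
\[
\tau_I=\lfloor\ell_I/K\rfloor,\qquad \beta_I=3r^3\tau_I .
\]
Choose a \emph{zone} $Z=[m-\beta_I,m+\beta_I]$ of minimum weight inside the middle third
of the core. We call $m$ a \emph{cut} with \emph{step} $\tau_I$. The children of $I$ are
$[a,m]$, with core $[a',m-\beta_I]$, and $[m,b]$, with core $[m+\beta_I,b']$.

The cores of the children have lengths between $\ell_I/3$ and $2\ell_I/3$. So the depth
is $O(\log n)$. The zones are pairwise disjoint, and so are the cores at any one depth.
The middle third of a core contains $\Omega(K/r^3)$ disjoint candidates for its zone.
Therefore
\begin{equation}\label{eq:zones}
\sum_Z w(Z)=O\!\left(\frac{r^3W\log n}{K}\right)=O\!\left(\frac{W}{\mu r^2}\right).
\end{equation}

Let $\Gamma$ be obtained from $\{0,\dots,n\}$ by deleting all points of each zone except
its center and its two ends. Put $\omega_k=2w(Z)$ for these three points of a zone $Z$,
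and $\omega_k=w_k$ for the other points of $\Gamma$. Let $\Gamma_I=\Gamma\cap I$. The
\emph{interior} points of $\Gamma_I$, that is, those other than $a$ and $b$, lie in the
core. Let $\omega(I)$ be the sum of their $\omega_k$. By \eqref{eq:zones},
$\omega([0,n])=O(W)$.

\begin{defn}
A \emph{state} on $I$ is a coordinatewise nondecreasing map
$H:\Gamma_I\to\mathbb Z_{\ge0}^r$ such that the coordinates of $H(k)$ sum to $k$. A
\emph{move} at $k$ adds a vector $v$ to $H(k)$, provided that the result is a state. It
costs $\omega_k|v|$. A \emph{jump} at a cut with step $\tau$ is a move whose vector has
its first $r-1$ coordinates in $\{-\tau,0,\tau\}$.
\end{defn}

The words $x$ and $y$ define states $H_x$ and $H_y$ on the root.

\begin{lem}\label{lem:states}
The following claims hold.
\begin{enumerate}
\item Two states $H,H'$ on $[a,b]$ that agree at $a$ and $b$ are joined by a computable
sequence of interior moves, called a \emph{connection}, of cost at most
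$2\sum_k\omega_k|H(k)-H'(k)|$.
\item A sequence of interior moves from $H_x$ to $H_y$ of cost $X$ yields a sequence of
swaps from $x$ to $y$ of cost at most $X+O(nW/r)$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
1) Choose words on the positions $a+1,\dots,b$ that realize the increments of $H$ and
$H'$. Apply Lemma~\ref{lem:basic}.2 to the stable permutation between them. A swap at a
gap $k\in\Gamma_I$ gives a move of cost at most $\omega_k$. Other swaps leave the state
unchanged.

2) Split a move by $v$ into $|v|$ moves of the form $e_i-e_j$, keeping the intermediate
vectors coordinatewise between the old and the new one. Consider such a move at $k$, and
let $k^-$ and $k^+$ be the neighbors of $k$ in $\Gamma$. Since the move produces a state,
there is a token of color $j$ in $(k^-,k]$ and a token of color $i$ in $(k,k^+]$.
Exchange them. If $k$ is in no zone, the two tokens are adjacent. Otherwise, all gaps
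between them lie in the zone of $k$. In both cases the cost is at most $\omega_k$.

The final word has the same counts as $y$ at all points of $\Gamma$. By
Lemma~\ref{lem:basic}.2, it can be turned into $y$ at cost at most $2n\sum_Zw(Z)$.
\end{IEEEproof}

The special tokens allow the counts at all cuts to be rounded at once.

\begin{lem}\label{lem:ref}
There is a sequence $R$ of interior moves on the root such that:
\begin{enumerate}
\item at a cut with step $\tau$, it makes only jumps, and at most $\mu n/\tau$ of them;
\item its cost is at most $(1+\eps)M_w(\pi)+O(nW/r)$;
\item its first and last states differ from $H_x$ and $H_y$ only at cuts.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Run $s^\circ$, and let $H$ denote the current color counts. At the points of $\Gamma$
other than cuts, $R$ follows $H$. At a cut $m$ with step $\tau$, it uses a vector
$\hat H(m)$. This vector is recomputed at the start and after every $\tau$th swap at gap
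$m$. Its first $r-1$ coordinates are those of $H(m)$, rounded down to multiples of
$\tau$, and its last coordinate makes the sum equal to $m$. Since $\tau$ swaps change
each coordinate of $H(m)$ by at most $\tau$, every update is by the vector of a jump.

At all times $\|\hat H(m)-H(m)\|_\infty\le2r\tau$. Let $\beta=3r^3\tau$. By
Lemma~\ref{lem:rich}, every coordinate of $H(m)-H(m-\beta)$ and of $H(m+\beta)-H(m)$ is
at least $3r\tau-r\ge2r\tau$. Hence
\[
H(m-\beta)\le\hat H(m)\le H(m+\beta),
\]
so $R$ is indeed a sequence of states.

The moves outside the zones cost at most $\cost_w(s^\circ)$. A jump has $|v|\le r\tau$,
so the moves in a zone $Z$ cost at most $2w(Z)(r+2)\mu n$. Now use \eqref{eq:zones}.
\end{IEEEproof}

\subsection{The dynamic program}

For each interval $I=[a,b]$, we choose a small set $\mathcal X_I$ of states. If $I$ is a
leaf, $\mathcal X_I$ contains all states. There are at most $(n+1)^{3r}r^K$ of them,
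since a state is determined by its values at $a$, $a'$ and $b$ and by a word on the core.

If $I$ is not a leaf, let $k_j$ be the first point of $\Gamma$ at or after $a'+j\tau_I$,
for $0\le j\le\ell_I/\tau_I\le2K$. The \emph{profile} of a state $H$ consists of $H(a)$,
$H(b)$, and the vectors $\lfloor H(k_j)/\tau_I\rfloor$. Each coordinate of these vectors
is nondecreasing in $j$, with total increase at most $2K+1$. So there are
$n^{O(r)}2^{O(rK)}$ profiles. We put into $\mathcal X_I$ one state for each profile that
occurs. It is found by a reachability search along $\Gamma_I$, with at most $(n+1)^r$
vectors at each point.

Write $\bar H$ for the member of $\mathcal X_I$ that has the profile of $H$, and let
$\bar H=H$ at a leaf. Every interior point of $\Gamma_I$ lies in some
$[k_j,k_j+\tau_I)$. Therefore $\bar H$ agrees with $H$ at $a$ and $b$, and
\begin{equation}\label{eq:net}
|\bar H(k)-H(k)|\le r\tau_I\qquad(k\in\Gamma_I).
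\end{equation}

An \emph{$I$-process} is a sequence of moves on $I$ in which all moves at $a$ and $b$
are jumps, and there are no moves at $0$ or $n$. Its cost counts only the interior moves.
Its \emph{traces} are the list of its jump vectors at $a$ and the list of those at $b$.
There are $2^{O(rK)}$ possible traces of length at most $K$.

Let $I$ have cut $m$. Take one process on each child. Suppose that their initial states
agree at $m$ and that their traces at $m$ are equal. Then we can interleave them so that
corresponding jumps at $m$ coincide. The result is an $I$-process, because a map on
$\Gamma_I$ is a state exactly when both of its restrictions are. Its cost is the sum of
the two costs and the cost of the jumps at $m$. If both processes have been stored by
Alg.~\ref{alg:dp}, we call the result a \emph{round}.

\begin{algorithm}
\caption{\textsc{Min-Cost-Process}}\label{alg:dp}
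\begin{algorithmic}[1]
\For{each interval $I$, from the leaves upwards}
 \For{all $P,Q\in\mathcal X_I$ and all traces $\lambda,\lambda'$ of length at most $K$}
  \If{$I$ is a leaf}
   \State store a cheapest $I$-process from $P$ to $Q$ with traces $\lambda,\lambda'$, if any
  \Else
   \State store a cheapest such process of the form: connection, rounds, connection, if any
  \EndIf
 \EndFor
\EndFor
\State return a cheapest sequence from $H_x$ to $H_y$ of the form: connection, stored
root process, connection
\end{algorithmic}
\end{algorithm}

Each entry is a shortest path computation. At a leaf, a node is a state together with
the numbers of jumps of $\lambda$ and $\lambda'$ already made. At any other interval, a
node is a pair of states from the sets $\mathcal X$ of the children that agree at the
cut, together with the same two numbers. The edges between these nodes are the rounds,
of which a path may use any number. All these graphs have size $n^{O(r)}2^{O(rK)}$.

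\begin{lem}\label{lem:dp}
Alg.~\ref{alg:dp} returns a sequence of cost at most $(1+\eps)M_w(\pi)+O(nW/r)$.
\end{lem}
\begin{IEEEproof}
We divide the sequence $R$ of Lemma~\ref{lem:ref} into \emph{pieces}, from the root
downwards. The only piece of the root is $R$. Let $I=[a,b]$ have cut $m$. Divide each
piece of $I$ after every $K$th jump, counting the jumps at $a$, $m$ and $b$ together.
The restrictions of the resulting parts to the two children are the pieces of the
children. Every piece thus has traces of length at most $K$.

Let $q(I)$ be the number of pieces of $I$. The steps of the cuts $a$ and $b$ are at least
$\tau_I$, and $K\tau_I\ge\ell_I/2$. So each child $I'$ of $I$ satisfies
\[
q(I')\le q(I)+\frac{3\mu n}{K\tau_I}\le q(I)+\frac{6\mu n}{\ell_I}.
\]
Core lengths decrease geometrically along a branch, and hence $q(I)=O(\mu n/\ell_I)$.

Charge $8r\tau_I\omega(I)$ to every piece of every non-leaf interval $I$. Consider a
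piece of $I$ that leads from $H$ to $H'$. We claim that the entry for $\bar H$,
$\bar H'$ and the traces of the piece exists, and that its cost exceeds that of the
piece by at most the charges of the piece and its descendants.

At a leaf, this is immediate. Otherwise, apply the claim to the two restrictions of each
part of the piece. Passing to representatives does not change the values at $a$, $m$ and
$b$, so the two entries form a round. Consecutive rounds fit together, because the
representative depends only on the state. It remains to connect $\bar H$ to the start of
the first round, and the end of the last round to $\bar H'$. Apply \eqref{eq:net} to $I$
and to its children. By Lemma~\ref{lem:states}.1, each connection costs at most
$4r\tau_I\omega(I)$. This proves the claim.

Intervals at the same depth have disjoint interiors. The sum of all charges is therefore
\[
\sum_I O\!\left(\frac{\mu n}{\ell_I}\cdot\frac{r\ell_I}{K}\,\omega(I)\right)
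=O\!\left(\frac{\mu rnW\log n}{K}\right)=O(nW/r).
\]
The two outer connections cost $O(n\sum_Zw(Z)+rnW/K)=O(nW/r)$, by
Lemma~\ref{lem:ref}.3 and \eqref{eq:net}. Lemma~\ref{lem:ref}.2 completes the proof.
\end{IEEEproof}

\begin{thm}\label{thm:add}
For every integer $r\ge2$, a sorting of cost at most $(1+\eps)M_w(\pi)+O(nW/r)$ can be
computed in time $n^{O(\mu r^6)}$.
\end{thm}
\begin{IEEEproof}
Combine Lemmas~\ref{lem:dp}, \ref{lem:states}.2 and \ref{lem:rich}. Since
$M_w(\pi)\le nW$, the entries used in Lemma~\ref{lem:dp} have cost $O(nW)$, and more
expensive entries may be discarded. Since $\omega_k\ge W/(2n^2)$ at interior points, each
remaining process consists of $O(n^3)$ unit interior moves, apart from its traces and
zero moves, which need not be recorded. The running time is thus
$n^{O(r)}2^{O(rK)}=n^{O(\mu r^6)}$.
\end{IEEEproof}

\section{Optimizing Permutations with Multiple Scales}

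The error $nW/r$ is too large where the flux is much smaller than $n$. We now treat the
different scales of the flux one after another.

\begin{defn}
An \emph{envelope} of $\pi$ is a sequence of integers $f_k$ with
$c_k(\pi)\le f_k\le n$. A non-negative weight vector $u$ is \emph{$\kappa$-local} for
$f$, where $\kappa\ge1$, if for every $i\ge0$ the gaps with $u_k>0$ and
$2^i\le f_k<2^{i+1}$ can be covered by $\kappa$ intervals of at most $2^{i+1}$ gaps each.
\end{defn}

We first note an exact method for sortings that use no gap often.

\begin{lem}\label{lem:exact}
Among the sortings with $N_k\le B$ for all $k$, where $B\ge1$, a cheapest one can be
found in time $n^{O(B)}$.
\end{lem}
\begin{IEEEproof}
For each gap, consider all lists of at most $B$ ordered pairs of tokens, representing
the swaps at that gap. The dummy gaps have empty lists. Call lists at gaps $k-1$ and $k$
\emph{compatible} if they can be interleaved into a legal history of position $k$. Such
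a history starts with the initial token, removes the current occupant in each swap, and
ends with the token destined for $k$.

If all neighboring lists are compatible, their interleavings can be merged from left to
right into one order, and this order is a sorting. Conversely, every sorting gives
compatible lists. The cheapest choice is a shortest path in a layered graph of size
$n^{O(B)}$.
\end{IEEEproof}

\begin{thm}\label{thm:local}
There is a constant $\nu$, depending only on $\eps$, with the following property. For
all $\pi$, all envelopes $f$ and all weights $u$, one can compute a reduced sorting $s$
such that
\[
N_k(s)\le\nu f_k\ \text{ for all }k,\qquad
\cost_u(s)\le M_u(\pi)+\eps\sum_ku_kf_k .
\]
This can be done in time $2^{O_\eps(n^{6/7}\log n)}$, and in time $n^{O_\eps(\kappa^6)}$
if $u$ is $\kappa$-local for $f$.
\end{thm}
\begin{IEEEproof}
It suffices to obtain the error $O(\eps)\sum_ku_kf_k$ and then rescale $\eps$.

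\emph{Bands.} Let $t=\lceil\mu/\eps\rceil$. For a shift $\sigma\in\{0,\dots,t-1\}$ and
$j\in\mathbb Z$, put
\[
A_j=2^{\sigma+jt},\qquad G_j=\{k:A_j\le f_k<A_{j+1}\}.
\]
Let $u^j$ be $u$ with all weights outside $G_j$ set to zero, and let $U_j=u(G_j)$. For a
fixed gap with $f_k\ge1$, the lower threshold of its band, averaged over $\sigma$, is at
most $2f_k/t$. So we can choose $\sigma$ such that
\begin{equation}\label{eq:shift}
\sum_jA_jU_j\le\frac{2\eps}{\mu}\sum_ku_kf_k .
\end{equation}

We run one stage for each non-empty band, in increasing order. Stage $j$ starts from an
arrangement $\pi_j$ that has flux zero at all gaps with $f_k<A_j$. Put $C=2A_{j+1}$. The
stage will have the following properties.
\begin{itemize}
\item[(a)] It uses no gap of flux zero, and it ends with flux zero on $G_j$.
\item[(b)] The rearrangement it performs has flux at most $3C$ everywhere, and it uses
each gap at most $3\mu C$ times.
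\item[(c)] Its $u^j$-cost is at most $(1+\eps)^2M_{u^j}(\pi_j)+O(\eps A_jU_j)$.
\end{itemize}
By (b) for the earlier stages, $c_k(\pi_j)\le f_k+12A_j\le C$ for all $k\in G_j$.

\emph{Compressing the instance.} Let $S=\{k\in G_j:u_k>0\}$, and cut the positions into
blocks along $S$. By Lemma~\ref{lem:basic}.3, throughout any reduced sorting of $\pi_j$,
at most $2C$ tokens of a given class are outside their block. So each block $Q$ always
holds at least $|Q|-2C$ tokens of its own class. In each block $Q$ of $\pi_j$, freeze
$\max\{0,|Q|-2C\}$ such tokens together with their positions.

The remaining tokens, ranked by destination, form a permutation of the remaining $n'$
positions. Every block stays non-empty. Give weight $u_k$ to the new gap that contains
$k\in S$, and weight zero to the other new gaps. Call these weights $u'$, and let $\rho$
be the block sort of this smaller permutation.

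We have $M_{u'}(\rho)\le M_{u^j}(\pi_j)$. To see this, follow an optimal reduced sorting
of $\pi_j$, recording only how many tokens of each class each block holds. These numbers
stay non-negative when the frozen tokens are subtracted. So every swap of different
classes at a gap of $S$ can be imitated, after free rearrangements inside the blocks.

By Lemma~\ref{lem:block}, the flux of $\rho$ is at most $C$. It is zero at every new gap
that contains a gap of flux zero in $\pi_j$.

\emph{Solving the compressed instance.} Apply Theorem~\ref{thm:add} to $\rho$ with
$r=2+\lceil n'/(\eps A_j)\rceil$, and then apply Lemma~\ref{lem:trunc}. This gives a
reduced sorting of $\rho$ that uses each gap at most $\mu C$ times and has the cost
required in (c).

Suppose that $u$ is $\kappa$-local. Then $S$ is covered by $\kappa t$ intervals of at
most $A_{j+1}$ gaps each. The blocks whose two bounding gaps lie in a common interval
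have at most $\kappa tA_{j+1}$ positions in total. There are at most $\kappa t+1$ other
blocks, and each keeps at most $2C$ positions. Hence $n'=O(\kappa tA_{j+1})$ and
$r=O_\eps(\kappa)$, which gives the time $n^{O_\eps(\kappa^6)}$.

For general $u$, we have $r=O_\eps(n^{1/7})$ whenever $C\ge n^{6/7}$. If $C<n^{6/7}$, we
instead use Lemma~\ref{lem:exact} with $B=\mu C$ and make the result reduced. By
Lemma~\ref{lem:trunc}, its cost is at most $(1+\eps)M_{u'}(\rho)$. In both cases the time
is $n^{O_\eps(n^{6/7})}$.

\emph{Completing the stage.} Perform each swap of the compressed sorting as an exchange
of two consecutive unfrozen positions. If a gap of $S$ lies between them, use that gap
only once, as Lemma~\ref{lem:basic}.1 allows. This preserves the cost, uses each gap at
most $2\mu C$ times, and avoids the gaps of flux zero.

The flux is now zero on $S$ and at most $2C$ on $G_j$. Perform the block sort along all
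of $G_j$, using Lemma~\ref{lem:basic}.2. By Lemma~\ref{lem:block}, it has flux at most
$2C$, uses each gap at most $4C$ times, and avoids the gaps of flux zero. In particular,
its $u^j$-cost is zero. This establishes (a)--(c).

\emph{Summing over the stages.} After the last stage all fluxes vanish, so we have a
sorting. Gaps with $f_k=0$ are never used. A gap $k\in G_j$ is used at most $12\mu A_j$
times before stage $j$, and never after it. Hence
$N_k\le12\mu A_{j+1}\le\nu f_k$, where $\nu=12\mu2^t$. Also,
\[
M_{u^j}(\pi_j)\le M_{u^j}(\pi)+12\mu A_jU_j .
\]
By (c), the total $u$-cost is at most
\[
(1+\eps)^2\sum_jM_{u^j}(\pi)+O(\mu)\sum_jA_jU_j .
\]
Now use \eqref{eq:shift} and $\sum_jM_{u^j}(\pi)\le M_u(\pi)\le2\sum_ku_kf_k$. Making the
sorting reduced increases no $N_k$.
\end{IEEEproof}

It is essential below that $\nu$ does not depend on $\kappa$.

\section{Optimizing under General Weights}

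All reduced sortings of $\pi$ have the same length. The next lemma is a local form of
this fact.

\begin{lem}\label{lem:flat}
Let $s$ and $s'$ be reduced sortings of $\pi$ that use each of the gaps $a\le b$ at most
$B$ times. Then
\[
\Big|\sum_{k=a}^bN_k(s)-\sum_{k=a}^bN_k(s')\Big|\le32B^2 .
\]
\end{lem}
\begin{IEEEproof}
Let $V$ be the set of tokens that cross gap $a$ or gap $b$ in $s$ or in $s'$. Then
$|V|\le8B$. The two gaps cut the positions into at most three parts, and a token outside
$V$ stays in its initial part during both sortings.

Both sortings swap the same pairs, once each. If a pair includes a token outside $V$,
then in both sortings it is swapped inside the part of that token. So only the pairs
within $V$ contribute to the difference, and there are at most $32B^2$ of them.
\end{IEEEproof}

\begin{lem}\label{lem:peaks}
If $w$ has at most $p$ peaks, then a sorting of cost at most $(1+O(\eps))M_w(\pi)$ can
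be computed in time $n^{O_\eps(p^6)}$.
\end{lem}
\begin{IEEEproof}
Write $c_k=c_k(\pi)$ and $F=F_w(\pi)$. Let $\nu$ be as in Theorem~\ref{thm:local}, and
put $\delta=\eps/\nu^2$. Splitting $w$ at its distinct values gives
\[
w=\sum_Jh_J\mathbf 1_J,\qquad h_J>0,
\]
where each $J$ is a maximal interval of a set $\{k:w_k\ge\theta\}$ with $\theta>0$. Each
$J$ contains a peak. With $\Phi_J=\sum_{k\in J}c_k$, we have $\sum_Jh_J\Phi_J=F$.

Let $J'$ be the smallest interval, possibly empty, that contains all $k\in J$ with
$c_k^2\le\delta\Phi_J$. Put
\[
v=\sum_Jh_J\mathbf 1_{J'},\qquad u=w-v\ge0 .
\]

We show that $u$ is $2p(1+8/\delta)$-local for the envelope $c$. If $u_k>0$, then
$k\in J\setminus J'$ for some $J$. Hence there is a peak $z$ such that
\begin{equation}\label{eq:area}
\sum_{l\text{ between }z\text{ and }k}c_l\le\Phi_J<c_k^2/\delta ,
\end{equation}
where the sum includes both ends. Fix $z$ and $i$. Consider the gaps $k\ge z$ that
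satisfy \eqref{eq:area} and have $2^i\le c_k<2^{i+1}$. Cover them greedily by disjoint
intervals $[k_g,k_g+2^i)$, $1\le g\le m$, each starting at such a gap. For $g\ge2$, the
$2^i$ gaps ending at $k_g$ lie in $(k_{g-1},k_g]$. Their total flux is at least
$1+2+\dots+2^i\ge4^i/2$. Applying \eqref{eq:area} to $k_m$ gives
$(m-1)4^i/2<4^{i+1}/\delta$, so $m\le1+8/\delta$. The gaps $k\le z$ are symmetric.

Let $s$ be the sorting that Theorem~\ref{thm:local} gives for the weights $u$ and the
envelope $c$. It is computed in time $n^{O_\eps(p^6)}$. For the analysis only, let $s^*$
be the sorting that the theorem gives for $w$ and $c$. Both sortings use each end gap of
a non-empty $J'$ at most $\nu\sqrt{\delta\Phi_J}$ times. By Lemma~\ref{lem:flat},
\[
\cost_v(s)-\cost_v(s^*)\le32\nu^2\delta\sum_Jh_J\Phi_J=32\eps F .
\]
Moreover, $\cost_u(s)\le\cost_u(s^*)+\eps F$ and $\cost_w(s^*)\le M_w(\pi)+\eps F$.
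Therefore $\cost_w(s)\le M_w(\pi)+34\eps F$, and $F\le M_w(\pi)$.
\end{IEEEproof}

We can now prove the main theorem. A token \emph{passes} the gaps that lie between its
position and its destination.

\begin{thm}\label{thm:main}
Let $w$ be non-negative weights on the adjacent transpositions, let $\pi$ be a
permutation of $\{1,\dots,n\}$, and let $\eps>0$. There are deterministic algorithms
with the following guarantees.
\begin{enumerate}
\item If no token passes more than $p\ge1$ peaks, then a sorting of cost at most
$(1+\eps)M_w(\pi)$ is computed in time $n^{O_\eps(p^6)}$. In particular, this holds for
every $\pi$ if $w$ has at most $p$ peaks.
\item For all $w$ and $\pi$, a sorting of cost at most
\[
M_w(\pi)+\eps\sum_kw_k\min\{k,n-k\}\ \le\ M_w(\pi)+\eps\max_{\pi'}M_w(\pi')
\]
is computed in time $n^{O_\eps(1)}$.
\item For all $w$ and $\pi$, a sorting of cost at most $(1+\eps)M_w(\pi)$ is computed in
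time $2^{O_\eps(n^{6/7}\log n)}$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
1) Let $z_1<\dots<z_m$ be the peaks. Put $z_i=0$ for $i\le0$ and $z_i=n$ for $i>m$. A
token that passes $z_i$ has its position and its destination in $(z_{i-p},z_{i+p}]$.
Direct exchanges preserve this property. While the flux at $z_i$ is positive, there is
thus a direct exchange inside this range. A direct exchange lowers the flux at every gap
that it spans, and uses each such gap at most twice. So the flux at $z_i$ can be made
zero at cost at most
\[
2\sum_{z_{i-p}<k<z_{i+p}}w_kc_k(\pi).
\]
Each gap occurs in at most $2p$ of these sums. Let $q=\lceil2p/\eps\rceil$. For some
residue modulo $q$, we can therefore clear all $z_i$ with $i$ in that residue class at a
total cost of at most $2\eps F_w(\pi)$.

The resulting arrangement $\pi'$ has $M_w(\pi')\le(1+2\eps)M_w(\pi)$. By
Lemma~\ref{lem:basic}.3, it splits into independent instances at the cleared gaps. The
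weights of each instance have at most $q+2$ peaks. Apply Lemma~\ref{lem:peaks} to each
instance, and rescale $\eps$.

2) The sequence $f_k=\min\{k,n-k\}$ is an envelope of every permutation, and all weights
are $2$-local for it. Apply Theorem~\ref{thm:local}. Since $f$ is the flux of the reverse
permutation, $\sum_kw_kf_k$ is at most the cost of sorting that permutation.

3) Apply Theorem~\ref{thm:local} with $u=w$ and $f_k=c_k(\pi)$.
\end{IEEEproof}

\begin{cor}
There is a set containing a $1-o(1)$ fraction of all permutations on which, for every
fixed $\eps>0$ and all weights $w$, a sorting of cost at most $(1+\eps)M_w(\pi)$ is
computed in polynomial time.
\end{cor}
\begin{IEEEproof}
By Theorem~\ref{thm:main}.2, applied with $\eps/4$, it suffices to show that a uniformly
random $\pi$ has $c_k\ge\min\{k,n-k\}/4$ for all $k$ with probability $1-o(1)$. By
symmetry, consider $k\le n/2$.

With probability at least $1-n^{-1/2}$, no $i\le n^{1/4}$ has $\pi(i)\le n^{1/4}$. In
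that case $c_k=k$ for all $k\le n^{1/4}$. For larger $k$, the variable $c_k$ is
hypergeometric, with $k$ draws and mean at least $k/2$. Hoeffding's inequality
\cite{Hoeffding} gives $\Pr(c_k<k/4)\le e^{-k/8}$, and these bounds sum to $o(1)$ over
$k>n^{1/4}$.
\end{IEEEproof}

\section{Conclusions}

For extended-metric-path costs, we reduced the approximation factor from two to $1+\eps$
in polynomial time in two broad cases: for all permutations under weights with a bounded
number of peaks, and for almost all permutations under arbitrary weights. With no
restriction on either, we obtained the same factor in subexponential time. The exponents
in the running times grow very quickly with $1/\eps$, so the results concern
approximability rather than practical computation.

A polynomial-time scheme without any hypothesis remains open. Our dynamic program needs
a reserve of every color beside every cut. When a small number of tokens travel past
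many peaks, there are too few of them to supply these reserves. The order in which they
pass must then be shared by many distant parts of the path, and we do not know how to
describe that order compactly.

\begin{thebibliography}{99}
\bibitem{FM} F.~Farnoud (Hassanzadeh) and O.~Milenkovic, ``Sorting of permutations by
cost-constrained transpositions,'' arXiv:1007.4236, 2010.
\bibitem{FMT} F.~Farnoud (Hassanzadeh), O.~Milenkovic, and B.~Touri, ``A novel
distance-based approach to constrained rank aggregation,'' arXiv:1212.1471, 2012.
\bibitem{FSPM} F.~Farnoud, L.~Su, G.~J. Puleo, and O.~Milenkovic, ``Computing similarity
distances between rankings,'' arXiv:1307.4339, 2013.
\bibitem{Miltzow} T.~Miltzow, L.~Narins, Y.~Okamoto, G.~Rote, A.~Thomas, and T.~Uno,
``Approximation and hardness for token swapping,'' arXiv:1602.05150, 2016.
\bibitem{HW} S.~Hiken and N.~Wein, ``Improved hardness-of-approximation for token
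swapping,'' arXiv:2410.19638, 2024.
\bibitem{WZ} N.~Wein and G.~T. Zhang, ``Settling weighted token swapping up to
algorithmic barriers,'' arXiv:2507.22450, 2025.
\bibitem{Gaetz} C.~Gaetz, Y.~Gao, P.~Jiradilok, G.~Nenashev, and A.~Postnikov,
``Repeatable patterns and the maximum multiplicity of a generator in a reduced word,''
arXiv:2204.03033, 2022.
\bibitem{Arora} S.~Arora, ``Polynomial time approximation schemes for Euclidean
traveling salesman and other geometric problems,'' \emph{J. ACM}, vol.~45,
pp.~753--782, 1998.
\bibitem{HM} D.~S. Hochbaum and W.~Maass, ``Approximation schemes for covering and
packing problems in image processing and VLSI,'' \emph{J. ACM}, vol.~32, pp.~130--136,
1985.
\bibitem{Baker} B.~S. Baker, ``Approximation algorithms for NP-complete problems on
planar graphs,'' \emph{J. ACM}, vol.~41, pp.~153--180, 1994.
\bibitem{Elnitsky} S.~Elnitsky, ``Rhombic tilings of polygons and classes of reduced
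words in Coxeter groups,'' \emph{J. Combin. Theory Ser. A}, vol.~77, pp.~193--221, 1997.
\bibitem{Hoeffding} W.~Hoeffding, ``Probability inequalities for sums of bounded random
variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, pp.~13--30, 1963.
\end{thebibliography}
\end{document}
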